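\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\e}{{\rm e}}
\newcommand{\rr}{{\rm r}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\beta}}

\title[Lack of compactness and energy quantiles]
{The lack of compactness in the 2D radial Sobolev embedding
via energy quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Bahouri, Majdoub and
Masmoudi which describes the lack of compactness of $H^1_{rad}(\R^2)$
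in the Orlicz space. Instead of being extracted one after another from
successive remainders, the scales are all written down at the start, as
the quantiles of the Dirichlet energy in the variable $-\log|x|$.
Little energy lies between two consecutive quantiles, and the estimate
of the remainder then follows from the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

\subsection{Profile decompositions in Lebesgue spaces}

For $0<s<d/2$ and $p=2d/(d-2s)$, translations and dilations prevent the
embedding $\dot H^s(\R^d)\hookrightarrow L^p(\R^d)$ from being compact.
Following the work of P.-L.~Lions \cite{Lions}, it was shown that there
is no other obstruction: along a subsequence, a bounded sequence is a
superposition of translated and dilated profiles, up to a term which is
small in $L^p$. Results of this kind are due to Solimini \cite{So},
G\'erard \cite{Ge} and Jaffard \cite{Ja}. General frameworks were
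developed by Schindler and Tintarev \cite{ST} and by Bahouri, Cohen and
Koch \cite{BCK}.

\subsection{The critical embedding in dimension two}

For $H^1(\R^2)$, the part of the critical Lebesgue space is played by
an Orlicz space.

\begin{defi}
Fix $\kappa>0$. The space $\cL$ consists of the measurable functions
$u:\R^2\to\C$ for which
$$
\|u\|_{\cL}:=\inf\Big\{\lambda>0\,;\ \int_{\R^2}
\big(\e^{|u(x)|^2/\lambda^2}-1\big)\,dx\leq\kappa\Big\}
$$
is finite.
\end{defi}

The embedding $H^1(\R^2)\hookrightarrow\cL$ is a consequence of the
Trudinger--Moser inequality \cite{Mo,Ruf}. In \cite{BMM}, $\kappa$ is
the supremum which appears in that inequality. We need neither the
inequality nor this value of $\kappa$.

\subsection{Lack of compactness in the Orlicz space}

The model of concentration is the family considered by Moser \cite{Mo}
and Lions \cite{Lions},
$$
m_\alpha(x)=\sqrt{\frac{\alpha}{2\pi}}\;
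{\mathbf L}\Big(\frac{-\log|x|}{\alpha}\Big),\qquad
{\mathbf L}(t)=\min\big(\max(t,0),1\big).
$$
As $\alpha\to\infty$, it tends weakly to $0$ in $H^1$, whereas
$\|m_\alpha\|_{\cL}\to1/\sqrt{4\pi}$. Bahouri, Majdoub and Masmoudi
\cite{BMM} proved that, for radial sequences which do not lose mass at
infinity, functions of this form (with other profiles in place of
${\mathbf L}$) account for the whole defect of compactness. A radial
decomposition on the ball was obtained by Adimurthi, do \'O and Tintarev
\cite{AOT}; see \cite[Sections 2.5 and 3.5]{Ti} for its extension to the
whole space. The non-radial case is treated in \cite{AT,BMM2,BP}.

\subsection{The basic observation}

We take the following vocabulary from \cite{BMM}.

\begin{defi}
Two sequences $\ua=(\alpha_n)$ and $\ub=(\beta_n)$ of positive numbers
are \emph{orthogonal} if $|\log(\alpha_n/\beta_n)|\to\infty$. The
sequence $\ua$ is a \emph{scale} if $\alpha_n\to\infty$. A
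\emph{profile} is an element of
$$
\cP:=\big\{\psi\in L^2(\R,\e^{-2s}ds)\,;\ \psi'\in L^2(\R),\
\psi=0\ \mbox{on}\ ]-\infty,0]\big\}.
$$
\end{defi}

Let $\R_+=\,]0,\infty[$, and denote by $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ the norm and the scalar product of
$L^2(\R_+)$. We identify $u\in H^1_{rad}(\R^2)$ with a locally
absolutely continuous function of $r=|x|>0$, and we set
$$
Tu(s):=\sqrt{2\pi}\,\frac{d}{ds}\big[u(\e^{-s})\big],\qquad s>0.
$$
The change of variable $r=\e^{-s}$ gives
\begin{align}
\label{energy}
\|\nabla u\|_{L^2}^2&=\|\nabla u\|_{L^2(|x|>1)}^2+\|Tu\|^2,\\
\label{primitive}
u(\e^{-s})&=u(1)+\frac1{\sqrt{2\pi}}\int_0^sTu(\tau)\,d\tau,
\qquad s\geq0.
\end{align}
In this variable, concentration is expressed by the unitary dilations of
$L^2(\R_+)$,
$$
D_\lambda\varphi(t):=\sqrt\lambda\,\varphi(\lambda t),\qquad
D_\lambda D_\mu=D_{\lambda\mu}.
$$
Indeed, given $\varphi\in L^2(\R_+)$ and $\alpha>0$, set
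\begin{equation}
\label{bubble}
\psi(t)=\int_0^{\max(t,0)}\varphi(\tau)\,d\tau,\qquad
g(x)=\sqrt{\frac{\alpha}{2\pi}}\;\psi\Big(\frac{-\log|x|}{\alpha}\Big).
\end{equation}
Then $\psi\in\cP$, since $|\psi(t)|\leq\sqrt t\,\|\varphi\|$ for
$t\geq0$. The function $g$ belongs to $H^1_{rad}$ (Remark~\ref{inH1}),
it vanishes for $|x|\geq1$, and $Tg=D_{1/\alpha}\varphi$.

Our proof rests on the remark that the scales of a sequence $(u_n)$ can
be read off from the measures $|Tu_n(s)|^2ds$. Take for instance
$u_n=m_n+m_{n^2}$. The point which has a fraction $q$ of the total mass
on its left is asymptotic to $2qn$ if $0<q<1/2$, and to $(2q-1)n^2$ if
$1/2<q<1$. These quantiles thus detect both scales $(n)$ and $(n^2)$.
In general, an interval which contains none of the quantiles of order
$k/N$ carries at most a fraction $1/N$ of the mass, so that no
significant scale can be missed.

\subsection{Statement of the result}

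\begin{thm}
\label{main}
Let $(u_n)$ be a bounded sequence in $H^1_{rad}(\R^2)$ which converges
weakly to $0$ and satisfies
\begin{equation}
\label{tight}
\lim_{R\to\infty}\;\limsup_{n\to\infty}\int_{|x|>R}|u_n|^2\,dx=0.
\end{equation}
One can find a subsequence, pairwise orthogonal scales
$(\ua^{(j)})_{j\geq1}$ and profiles $(\psi^{(j)})_{j\geq1}$ in $\cP$
such that, for every $\ell\geq1$, the remainder defined by
\begin{equation}
\label{decomp}
u_n(x)=\sum_{j=1}^{\ell}\sqrt{\frac{\alpha_n^{(j)}}{2\pi}}\;
\psi^{(j)}\Big(\frac{-\log|x|}{\alpha_n^{(j)}}\Big)+\rr_n^{(\ell)}(x)
\end{equation}
satisfies
\begin{equation}
\label{small}
\limsup_{n\to\infty}\|\rr_n^{(\ell)}\|_{\cL}\leq
\frac{C_\kappa}{\sqrt{\pi\ell}}\;\sup_n\|\nabla u_n\|_{L^2}
\stackrel{\ell\to\infty}\longrightarrow0,
\end{equation}
where $C_\kappa=\max(1,\sqrt{20/\kappa})$, and
\begin{equation}
\label{stable}
\|\nabla u_n\|_{L^2}^2=\sum_{j=1}^{\ell}\|{\psi^{(j)}}'\|_{L^2}^2
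+\|\nabla\rr_n^{(\ell)}\|_{L^2}^2+o(1),\qquad n\to\infty.
\end{equation}
\end{thm}

\begin{rems}\quad\\
{\bf a)} This is Theorem 1.16 of \cite{BMM}, with an explicit rate in
\eqref{small}. The further hypothesis
$\limsup\|u_n\|_{\cL}=A_0>0$ made there is not needed. If it holds and
we start from a subsequence along which $\|u_n\|_{\cL}\to A_0$, then
\eqref{small} shows that some profile is nonzero. Profiles equal to zero
may of course be removed from the list.\\
{\bf b)} The proof in \cite{BMM} is an algorithm. One produces a profile
whose energy is bounded below in terms of the Orlicz norm, subtracts it,
checks that the remainder inherits the hypotheses, and starts again. It
then has to be shown that each new scale is orthogonal to the previous
ones, and that the algorithm converges. The approach of \cite{AOT,Ti}
delegates the iteration to the abstract theorem of \cite{ST}, and that
of \cite{BP} to the extraction procedures of \cite{Ge}. The proof below
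has no such iteration and no lower bound on the profiles. The scales
depend on $u_n$ alone and are orthogonal by their very choice, and each
remainder is estimated directly. The only tools are Rellich's theorem,
weak compactness in $L^2$ and Cantor's diagonal argument.\\
{\bf c)} Several ingredients are borrowed. The logarithmic variable goes
back to \cite{Mo} and is the starting point of \cite{BMM}. The dilation
group, and the control of the Orlicz norm by a weighted supremum, are
those of \cite{AOT}. Listing candidate scales first and sorting them
into classes afterwards is done for wavelet indices in \cite{Ja,BCK}.
Radii enclosing a prescribed amount of energy are familiar in bubbling
analysis; for example, Duyckaerts, Kenig and Merle
\cite[Section 3.5]{DKM} use them to locate finitely many bubbles of
known shape. What we add is the use of a dense set of energy levels to
produce the decomposition itself, together with the estimate of its
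remainder.
\end{rems}

\subsection{Structure of the paper}

In Section~\ref{secmain} we decompose weakly null sequences of
$L^2(\R_+)$ and deduce Theorem~\ref{main}. Two elementary inequalities
used in the last step are proved in the appendix. Subsequences are not
relabelled, and $o(1)$ refers to the limit $n\to\infty$ with $\ell$
fixed.

\section{Construction of the scales and profiles}
\label{secmain}

By means of the map $T$, Theorem~\ref{main} will be reduced to the
following one-dimensional statement.

\begin{prop}
\label{heart}
Let $f_n\rightharpoonup0$ in $L^2(\R_+)$, with $\|f_n\|\leq M$. Along a
subsequence, there are pairwise orthogonal scales $(\ua^{(j)})_{j\geq1}$
and functions $(\varphi^{(j)})_{j\geq1}$ in $L^2(\R_+)$ such that, for
every $\ell\geq1$,
$$
\rho_n^{(\ell)}:=f_n-\sum_{j=1}^{\ell}D_{1/\alpha_n^{(j)}}\varphi^{(j)}
$$
satisfies
\begin{gather}
\label{pyth}
\|f_n\|^2=\sum_{j=1}^{\ell}\|\varphi^{(j)}\|^2
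+\|\rho_n^{(\ell)}\|^2+o(1),\\
\label{rest}
\limsup_{n\to\infty}\;\sup_{s\geq0}\,\frac1{\sqrt{1+s}}
\Big|\int_0^s\rho_n^{(\ell)}\Big|\leq M\sqrt{\frac2\ell}\,.
\end{gather}
\end{prop}

We first choose all the scales and profiles, and then check \eqref{pyth}
and \eqref{rest} for a fixed $\ell$. We shall use the fact that, for
every $\varphi\in L^2(\R_+)$,
\begin{equation}
\label{escape}
|\log\lambda_n|\to\infty\quad\Longrightarrow\quad
D_{\lambda_n}\varphi\rightharpoonup0.
\end{equation}
By density, it is enough to consider
$\langle D_{\lambda_n}\varphi,\chi\rangle$ when $\varphi$ and $\chi$
have compact support in $\R_+$, and then the two factors have disjoint
supports for large $n$.

\subsection{Choice of all the scales and profiles}

For $0\leq q<1$, define the quantile
$$
\beta_n(q):=\min\Big\{s\geq1\,;\ \int_1^s|f_n|^2
=q\int_1^\infty|f_n|^2\Big\}.
$$
It exists by the intermediate value theorem, it is nondecreasing in $q$,
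and $\beta_n(0)=1$. For any integer $N\geq1$, the points $\beta_n(k/N)$,
$0\leq k<N$, cut $[1,\infty[$ into $N$ intervals on which $|f_n|^2$ has
the same integral. Hence
\begin{equation}
\label{gap}
\int_I|f_n|^2\leq\frac{M^2}N
\end{equation}
for every interval $I\subset[1,\infty[$ which contains none of these
points.

Let $q_0,q_1,q_2,\dots$ be the list
$0,\frac12,\frac14,\frac34,\frac18,\frac38,\dots$ of the dyadic
rationals of $[0,1[$. After a diagonal extraction, each ratio
$\beta_n(q_i)/\beta_n(q_k)$ has a limit in $[0,\infty]$. Call two
sequences \emph{equivalent} if their ratio has a limit in $]0,\infty[$.
Any two of the sequences $\ub(q_i)=(\beta_n(q_i))_n$ are then either
equivalent or orthogonal.

Keep the first member of each equivalence class, and call the sequences
so retained $\ua^{(0)},\ua^{(1)},\dots$ in their order of appearance.
(If this list stops at $\ua^{(J)}$, complete it by
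$\alpha_n^{(j)}=n^{j-J}\max_{i\leq J}\alpha_n^{(i)}$ for $j>J$.) These
sequences are pairwise orthogonal and bounded below by $1$. Since
$\alpha_n^{(0)}=1$, all the others are scales. By construction,
\begin{equation}
\label{cover}
\mbox{for $i\leq\ell$, $\ \ub(q_i)$ is equivalent to one of }
\ua^{(0)},\dots,\ua^{(\ell)}.
\end{equation}
Finally, a second diagonal extraction provides weak limits in
$L^2(\R_+)$,
$$
D_{\alpha_n^{(j)}}f_n\rightharpoonup\varphi^{(j)},\qquad j\geq0,
$$
and $\varphi^{(0)}=0$ because $f_n\rightharpoonup0$. This is the
subsequence of the statement.

\subsection{Stability and estimate of the remainder}

\begin{proof}[Proof of Proposition \ref{heart}]
Fix $\ell\geq1$ and write $\rho_n=\rho_n^{(\ell)}$. By \eqref{escape},
\begin{equation}
\label{weak}
D_{\alpha_n^{(j)}}\rho_n=D_{\alpha_n^{(j)}}f_n-\sum_{i=1}^{\ell}
D_{\alpha_n^{(j)}/\alpha_n^{(i)}}\varphi^{(i)}\rightharpoonup0,
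\qquad0\leq j\leq\ell.
\end{equation}
The dilations being unitary, \eqref{escape} and \eqref{weak} show that
the scalar product of any two distinct terms of the sum
$f_n=\rho_n+\sum_{j=1}^{\ell}D_{1/\alpha_n^{(j)}}\varphi^{(j)}$ tends to
$0$. This gives \eqref{pyth}.

Let $L$ be the left hand side of \eqref{rest}, which is finite since
$(\rho_n)$ is bounded in $L^2$. For the sole purpose of computing $L$,
choose a further subsequence and points $s_n\geq0$ such that
$$
L=\lim_{n\to\infty}\frac1{\sqrt{1+s_n}}\Big|\int_0^{s_n}\rho_n\Big|
$$
and each ratio $(1+s_n)/\alpha_n^{(j)}$, $0\leq j\leq\ell$, has a limit
in $[0,\infty]$. There are two cases.

\smallskip
\noindent\emph{First case: $(1+s_n)$ is equivalent to some $\ua^{(j)}$,
$0\leq j\leq\ell$.} The numbers $t_n=s_n/\alpha_n^{(j)}$ are bounded, so
the functions ${\mathbf 1}_{]0,t_n[}$ stay in a compact subset of
$L^2(\R_+)$. By \eqref{weak},
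$$
\frac1{\sqrt{1+s_n}}\int_0^{s_n}\rho_n
=\sqrt{\frac{\alpha_n^{(j)}}{1+s_n}}\;
\big\langle D_{\alpha_n^{(j)}}\rho_n,{\mathbf 1}_{]0,t_n[}\big\rangle
\longrightarrow0,
$$
and $L=0$.

\smallskip
\noindent\emph{Second case: $(1+s_n)$ is orthogonal to
$\ua^{(0)},\dots,\ua^{(\ell)}$.} Orthogonality to $\ua^{(0)}$ means that
$s_n\to\infty$, so we may replace $1+s_n$ by $s_n$. The profiles do not
contribute to $L$, since by \eqref{escape}
$$
\frac1{\sqrt{s_n}}\int_0^{s_n}(f_n-\rho_n)=\sum_{j=1}^{\ell}
\big\langle D_{s_n/\alpha_n^{(j)}}\varphi^{(j)},
{\mathbf 1}_{]0,1[}\big\rangle\longrightarrow0.
$$
Let $N$ be the power of $2$ with $\ell/2<N\leq\ell$. The fractions
$k/N$, $0\leq k<N$, are the numbers $q_0,\dots,q_{N-1}$, so by
\eqref{cover} the sequence $(s_n)$ is orthogonal to every $\ub(k/N)$.
Therefore, given $0<\delta<1$, the interval $[\delta s_n,s_n]$ lies in
$[1,\infty[$ and contains none of the points $\beta_n(k/N)$ when $n$ is
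large. The Cauchy--Schwarz inequality and \eqref{gap} yield
$$
\frac1{\sqrt{s_n}}\Big|\int_0^{s_n}f_n\Big|\leq
\sqrt\delta\,\|f_n\|+\Big(\int_{\delta s_n}^{s_n}|f_n|^2\Big)^{1/2}
\leq M\sqrt\delta+\frac M{\sqrt N}\,.
$$
Letting $n\to\infty$ and then $\delta\to0$, we obtain
$L\leq M/\sqrt N\leq M\sqrt{2/\ell}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Set $f_n=Tu_n$ and $M=\sup_n\|\nabla u_n\|_{L^2}$. By \eqref{energy},
$T$ is a bounded linear map from $H^1_{rad}$ to $L^2(\R_+)$, and we have
$f_n\rightharpoonup0$ and $\|f_n\|\leq M$. Apply
Proposition~\ref{heart}, let $\psi^{(j)}\in\cP$ be the primitive of
$\varphi^{(j)}$ as in \eqref{bubble}, and define $\rr_n^{(\ell)}$ by
\eqref{decomp}. Then
$$
T\rr_n^{(\ell)}=\rho_n^{(\ell)},\qquad\mbox{and}\qquad
\rr_n^{(\ell)}=u_n\quad\mbox{for}\quad|x|\geq1.
$$
In view of \eqref{energy}, adding $\|\nabla u_n\|^2_{L^2(|x|>1)}$ to
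both sides of \eqref{pyth} gives \eqref{stable}.

By Rellich's theorem $u_n\to0$ in $L^2$ on every disc, hence in
$L^2(\R^2)$ by \eqref{tight}. Lemma~\ref{radial} then shows that
$u_n\to0$ uniformly on $\{|x|\geq1\}$, and in particular that
$u_n(1)\to0$. Applying Lemma~\ref{orlicz} and \eqref{primitive} to
$\rr_n^{(\ell)}$, we find
$$
\|\rr_n^{(\ell)}\|_{\cL}\leq\frac{C_\kappa}{\sqrt{2\pi}}\;
\sup_{s\geq0}\frac1{\sqrt{1+s}}\Big|\int_0^s\rho_n^{(\ell)}\Big|+o(1).
$$
Together with \eqref{rest}, this is \eqref{small}.
\end{proof}

\section{Appendix}

\subsection{Appendix A: Radial functions}

The following is a form of the radial estimate of Strauss \cite{St}.

\begin{lem}
\label{radial}
If $u\in H^1_{rad}(\R^2)$ and $r\geq1$, then
$|u(r)|^2\leq\frac1\pi\|u\|_{L^2}\|\nabla u\|_{L^2}$.
\end{lem}

\begin{proof}
Since $u\in L^2$, it tends to $0$ along some sequence of radii going to
infinity. Thus
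$|u(r)|^2\leq2\int_r^\infty|u||u'|\,d\tau
\leq2\int_1^\infty|u||u'|\,\tau\,d\tau$,
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{rem}
\label{inH1}
The function $g$ of \eqref{bubble} belongs to $H^1(\R^2)$. Indeed, if
$\varphi$ is continuous with compact support in $\R_+$, then $g$ is of
class $C^1$, is supported in the unit disc, and
$\|\nabla g\|_{L^2}=\|\varphi\|$. The general case follows by density,
since $2\pi|g(x)|^2\leq\|\varphi\|^2\log(1/|x|)$ on the disc for every
$\varphi\in L^2(\R_+)$.
\end{rem}

\subsection{Appendix B: A bound for the Orlicz norm}

\begin{lem}
\label{orlicz}
With $C_\kappa=\max(1,\sqrt{20/\kappa})$, every measurable function $w$
on $\R^2$ satisfies
$$
\|w\|_{\cL}\leq C_\kappa\Big(\|w\|_{L^2(|x|>1)}+\|w\|_{L^\infty(|x|>1)}
+\sup_{0<|x|\leq1}\frac{|w(x)|}{\sqrt{1-\log|x|}}\Big).
$$
\end{lem}

\begin{proof}
By homogeneity, we may suppose that the sum in parentheses equals $1$.
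Then $\e^{|w|^2}-1\leq2|w|^2$ almost everywhere outside the unit disc,
and $\e^{|w(x)|^2}\leq\e/|x|$ inside it. As $C_\kappa\geq1$, convexity
gives
$$
\int_{\R^2}\big(\e^{|w|^2/C_\kappa^2}-1\big)\,dx\leq
\frac1{C_\kappa^2}\int_{\R^2}\big(\e^{|w|^2}-1\big)\,dx\leq
\frac{2+2\pi\e}{C_\kappa^2}\leq\kappa,
$$
that is, $\|w\|_{\cL}\leq C_\kappa$.
\end{proof}

\end{document}
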